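\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n_+}
\newcommand{\dM}{\partial M}
\newcommand{\Hb}{\overline{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newcommand{\ds}{\,d\sigma}
\newcommand{\cf}{\frac{4}{n-2}}

\begin{document}

\title{Uniform estimates and non-creation of bubbles for a Yamabe-type flow on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the conformal flow of scalar-flat metrics on a compact manifold with boundary, of any dimension $n\geq 3$, which has positive Sobolev quotient and is not conformal to the ball. Each solution is known to converge. We prove that along any sequence of solutions with bounded energy the number of bubbles cannot increase, however long the time intervals are. The conformal class may vary along the sequence. Consequently, under a sharp non-concentration condition, the flow converges with estimates that are uniform in time and in the initial metric. This includes the dimensions in which the stationary solutions need not form a compact set.
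\end{abstract}

\tableofcontents

\section{Introduction}

On a closed manifold of dimension $n\geq3$, Hamilton's Yamabe flow $\partial_tg=-(R_g-\overline R_g)g$ deforms every metric to one of constant scalar curvature. This was shown in increasing generality in \cite{chow,ye,ss,br05,br07}, the last two papers relying on the positive mass theorem. For locally conformally flat manifolds, R.~Ye \cite{ye} used reflections to obtain a Harnack inequality, which controls the solution for all time in terms of its initial metric. The general proof is different. It follows a single solution and excludes blow-up at its limiting energy level, and it does not say how the bounds depend on the initial metric.

We take up this question for a flow on manifolds with boundary. Let $(M^n,g_0)$ be compact and connected, with $\dM\neq\emptyset$ and $n\geq3$. Write $H_g$ for the trace of the second fundamental form of $\dM$ and $\Hb_g$ for its average. J.~Escobar \cite{es92} asked for conformal scalar-flat metrics with $H_g$ constant, and introduced the invariant
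$$
Q(M,\dM)=\inf_{g\in[g_0]}\frac{\int_MR_g\,dv_g+2\int_{\dM}H_g\ds_g}{\left(\int_{\dM}d\sigma_g\right)^{\frac{n-2}{n-1}}}\,.
$$
The corresponding flow, due to S.~Brendle \cite{br02}, is
\begin{equation}\label{flow}
\begin{cases}
R_{g(t)}=0&\text{in } M,\\
\partial_tg(t)=-2(H_{g(t)}-\Hb_{g(t)})\,g(t)&\text{on }\dM.
\end{cases}
\end{equation}
It preserves the area of $\dM$, which we always normalize to be $1$, and it decreases the energy $\Hb_{g(t)}$. Brendle proved convergence when $Q(M,\dM)\leq0$ and for a class of locally conformally flat manifolds containing the unit ball $B^n$. The other cases are covered by a theorem of S.~Almaraz.

\begin{theorem}[\cite{A}]\label{known}
Let $Q(M,\dM)>0$, and let $(M,g_0)$ not be conformally diffeomorphic to $B^n$. Then the solution of \eqref{flow} with any scalar-flat initial metric is global, and it converges to a scalar-flat metric with constant boundary mean curvature.
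\end{theorem}

In \cite{A} this is proved under a positive mass hypothesis, which holds if $n\leq7$ or $M$ is spin \cite{abl}. By the theorem of Brendle and Wang \cite{bw} and the doubling argument of \cite{abl}, it now holds in every dimension; see \cite[Section 2]{gkmw} for the statement with rigidity. We use this fact throughout. Rates of convergence of individual solutions are studied in \cite{hs}.

Theorem \ref{known} concerns one solution at a time, and there are two obstacles to a uniform version. A solution passing near an unstable stationary metric may leave it after an arbitrarily long time, so continuous dependence on the data is not enough. Moreover, the set of stationary metrics is compact for $n\leq14$ but can be non-compact for every $n\geq15$ (see \cite{gkmw}, and \cite{Ablow} for the first examples). Hence in general there is no bound independent of the initial metric, even as $t\to\infty$.

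From now on $(M,g_0)$ satisfies the hypotheses of Theorem \ref{known}. We choose $g_0$ in its conformal class so that $R_{g_0}=0$ and $H_{g_0}>0$, as we may by \cite[Proposition 1.4]{es92}. Let $D_r(x)$ denote the $g_0$-metric ball in $\dM$, and put
\begin{equation}\label{alpha}
S=\frac12Q(B^n,\partial B^n),\qquad
\alpha(\Lambda,T)=\left(\frac{S}{\Lambda}\big(1-e^{-\Lambda T}\big)\right)^{n-1}.
\end{equation}
Our first result is a uniform version of Theorem \ref{known}, valid in all dimensions.

\begin{theorem}\label{first}
Let $\Lambda,r,t_0>0$ and $0<a<\alpha(\Lambda,t_0)$. There exist $\delta,C>0$, depending only on these numbers and on $(M,g_0)$, with the following property. Let $h$ be a smooth scalar-flat metric with $\|h-g_0\|_{C^1}\leq\delta$, and let $g(t)=u(t)^{\cf}h$ be a solution of \eqref{flow} with
\begin{equation}\label{hyp}
\Hb_{g(0)}\leq\Lambda\qquad\text{and}\qquad\int_{D_r(x)}d\sigma_{g(0)}\leq a\quad\text{for all }x\in\dM.
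\end{equation}
Then $g(t)$ converges smoothly to a scalar-flat metric with constant boundary mean curvature, and:

(a) $C^{-1}\leq u(t)\leq C$ for all $t\geq t_0$.

(b) $\|u(t)\|_{C^k(M)}\leq C_k$ for all $t\geq t_0$, where $C_k$ depends in addition only on $k$ and on bounds for the derivatives of $h$.

(c) $\int_0^\infty\|H_{g(t)}-\Hb_{g(t)}\|_{L^2(\dM,g(t))}\,dt\leq L$, where $L$ depends in addition only on $h$.
\end{theorem}

Any $a<(S/\Lambda)^{n-1}$ is allowed if $t_0$ is large, and the constant $S$ is optimal (Proposition \ref{sharp1}). Every smooth initial metric satisfies \eqref{hyp} for suitable $\Lambda$ and $r$, so Theorem \ref{first} contains Theorem \ref{known}. It also gives a Harnack inequality like Ye's without conformal flatness.

\begin{corollary}\label{cor}
(i) For every $A\geq1$ there is $C=C(M,g_0,A)$ such that every solution $g(t)=u(t)^{\cf}g_0$ with $\sup u(0)\leq A\inf u(0)$ satisfies
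$$\sup_M u(t)\leq C\inf_M u(t)\qquad\text{for all }t\geq0.$$

(ii) Let $\mathcal K$ be a $C^\infty$-compact set of unit-area scalar-flat metrics on $M$, each satisfying the hypotheses of Theorem \ref{known}. Then $\{g(t):g(0)\in\mathcal K,\ t\geq1\}$ lies in a $C^\infty$-compact set of metrics.
\end{corollary}

Theorem \ref{first} follows from a statement which needs no smallness assumption. To formulate it we use the language of profile decompositions \cite{struwe,gerard}. Let $\psi_x$ denote Fermi coordinates of $g_0$ centered at $x\in\dM$, and let $\Rn$ be the closed half-space.

\begin{definition}
A \emph{frame} is a sequence $(x_\nu,\e_\nu)\in\dM\times(0,\infty)$ with $\e_\nu\to0$. Two frames are \emph{orthogonal} if
$$
\frac{\e_\nu}{\e'_\nu}+\frac{\e'_\nu}{\e_\nu}+\frac{d_{g_0}(x_\nu,x'_\nu)^2}{\e_\nu\e'_\nu}\to\infty.
$$
A bounded sequence $u_\nu\geq0$ in $H^1(M)$ has a \emph{bubble of area} $a>0$ in a frame if the functions $\e_\nu^{\frac{n-2}2}u_\nu(\psi_{x_\nu}(\e_\nu y))$ converge weakly in $H^1_{loc}(\Rn)$ to some $\omega$ with $\int_{\partial\Rn}\omega^{\frac{2(n-1)}{n-2}}=a$. It \emph{has $m$ bubbles} if it has bubbles in $m$ pairwise orthogonal frames. We let $b(u_\nu)$ be the supremum of those $m$ for which a subsequence has $m$ bubbles. The number $b_a(u_\nu)$ is defined in the same way, counting only bubbles of area at least $a$.
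\end{definition}

Our main result says that the flow never creates a bubble, on any time scale.

\begin{theorem}\label{main}
Let $h_\nu$ be smooth scalar-flat metrics converging to $g_0$ in $C^1$. Let $g_\nu(t)=u_\nu(t)^{\cf}h_\nu$ be solutions of \eqref{flow} with $\Hb_{g_\nu(0)}\leq\Lambda$. Then for every $T\geq0$ and every sequence $t_\nu\geq T$, bounded or not,
$$
b\big(u_\nu(t_\nu)\big)\leq b_{\alpha(\Lambda,T)}\big(u_\nu(0)\big)\leq b\big(u_\nu(0)\big).
$$
\end{theorem}

This is false on the ball, even with $h_\nu=g_0$ (Proposition \ref{sharp2}).

For the proof we look at the highest energy level at which an extra bubble can appear. Near that level, a continuous function counts the bubbles and stays close to an integer while the flow is slow. Just above that level, the flow has small length. Together these facts move the extra bubble either to a higher level or to time zero. Both rest on the test functions and blow-up estimates of \cite{A}, which go back to \cite{br05,br07,chen}. We do not reprove those estimates; what we take from them is stated in Proposition \ref{Aprop}. Our argument is by contradiction, so the constants in Theorem \ref{first} are not explicit.

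Section \ref{sec:prelim} contains the basic formulas and pointwise bounds for solutions that are not concentrated. Section \ref{sec:bubbles} treats bounded time intervals, and Section \ref{sec:blowup} treats almost stationary metrics near a given level. The theorems are proved in Section \ref{sec:proof}, and their sharpness in Section \ref{sec:sharp}. The appendices contain the derivative estimates and the bound on the length.

\section{Preliminary results}\label{sec:prelim}

\begin{notation}
We set $p=\frac n{n-2}$, so that $p+1=\frac{2(n-1)}{n-2}$. Norms refer to $g_0$ unless otherwise stated, and $\|\cdot\|_q$ is the norm of $L^q(\dM)$. The inward unit normal of $g$ is $\eta_g$. We write
$$
V(g)=\Big(\int_{\dM}(H_g-\Hb_g)^2\ds_g\Big)^{1/2}
$$
and
$$
\E_h(u,\phi)=(p+1)\int_M\langle du,d\phi\rangle_h\,dv_h+\int_{\dM}H_h\,u\phi\ds_h.
$$
\end{notation}

\begin{convention}
The letter $h$ denotes a smooth scalar-flat metric in a fixed small $C^1$-neighborhood of $g_0$, on which $\frac12g_0\leq h\leq2g_0$ and $H_h\geq\frac12\min H_{g_0}$. Thus $\E_h(u,u)$ is uniformly equivalent to $\|u\|_{H^1(M)}^2$. Constants do not depend on $h$ unless we say so.
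\end{convention}

A metric $g=u^{\cf}h$ is scalar-flat exactly when $\Delta_hu=0$, and then
\begin{equation}\label{weak}
\E_h(u,\phi)=\int_{\dM}H_g\,u^p\phi\ds_h\qquad\text{for all }\phi\in H^1(M).
\end{equation}
If $g$ has unit area, then $\Hb_g=\E_h(u,u)\geq c>0$. By \cite{br02} and \cite[Section 2]{A}, the solutions of \eqref{flow} are unique and global, and on $\dM$ they satisfy
\begin{gather}
\partial_tu=-\tfrac{n-2}2(H-\Hb)u,\qquad \tfrac{d}{dt}\Hb=-(n-2)V^2,\label{evol}\\
\partial_tH=(n-1)\tfrac{\partial H}{\partial\eta_{g(t)}}+H(H-\Hb).\label{evolH}
\end{gather}
Here $H$ is extended to $M$ as a $g(t)$-harmonic function. At a negative minimum of $H$ we have $\partial_tH\geq H^2$, so
\begin{equation}\label{Hlow}
H_{g(t)}\geq-1/t.
\end{equation}
Taking $\phi=1$ in \eqref{weak} gives
\begin{equation}\label{mass}
\frac d{dt}\int_{\dM}u^p\ds_h=\frac n2\int_{\dM}(\Hb u^p-H_hu)\ds_h.
\end{equation}
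The norm of $\partial_tu^{(p+1)/2}$ in $L^2(d\sigma_h)$ is $\frac{n-1}2V$. Since $|x-y|^{p+1}\leq|x^{(p+1)/2}-y^{(p+1)/2}|^2$ for $x,y\geq0$, we obtain, for $s\leq t$,
\begin{equation}\label{dist}
\|u(t)-u(s)\|_{p+1}^{p+1}\leq C\Big(\int_s^tV\Big)^2\leq C(t-s)\big(\Hb_{g(s)}-\Hb_{g(t)}\big).
\end{equation}

The next estimate is a truncation argument in the manner of De Giorgi.

\begin{proposition}\label{upper}
Given $\Lambda,\tau>0$, there are $\e_0,K>0$ such that the following holds. If $\Hb_{g(0)}\leq\Lambda$, $A\geq1$ and $\int_{\{u(0)>A\}}u(0)^{p+1}\ds_h\leq\e_0$, then $u(t)\leq Ae^{Kt}$ for all $t\geq\tau$.
\end{proposition}

\begin{proof}
Put $k=Ae^{Kt}$, $f=(u-k)_+$, and
$$
Y=\int_{\dM}\int_k^{k+f}(z-k)\,pz^{p-1}dz\ds_h,\qquad X=\|f\|_{p+1},\qquad W=k^p\int_{\dM}f\ds_h.
$$
Then $Y(0)\leq\e_0$, and $Y$ is comparable to $\int_{\dM}(k^{p-1}f^2+f^{p+1})$. By \eqref{weak} and \eqref{evol},
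$$
Y'=-\frac n2\E_h(u,f)+\frac n2\Hb\int_{\dM}u^pf\ds_h-Kk\int_{\dM}(u^p-k^p)_+\ds_h.
$$
We have $\E_h(u,f)\geq\E_h(f,f)\geq cX^2$, as well as $u^pf\leq C(k^pf+f^{p+1})$ and $(u^p-k^p)_+\geq k^{p-1}f$. Hence
$$Y'\leq-cX^2+C_1(X^{p+1}+W)-KW,$$
with $C_1$ independent of $K$. Take $K=C_1+1$. Since $X^{p+1}\leq CY$ and $p>1$, for small $\e_0$ we get $Y'\leq-c(X^2+W)$ as long as $Y\leq2\e_0$, and therefore for all $t$.

By H\"older's inequality, $k^{p-1}\int_{\dM}f^2\leq CW^{\frac{p-1}p}X^{\frac{p+1}p}$. So
$$
Y\leq C(X^2+W)^{\beta}+C(X^2+W)^{\frac{p+1}2},\qquad 1<\beta=\frac{3p-1}{2p}\leq\frac{p+1}2.
$$
As $Y\leq1$, this gives $Y'\leq-cY^{1/\beta}$. Thus $Y$ vanishes after the time $C\e_0^{1-1/\beta}$, which is at most $\tau$ if $\e_0$ is small. The bound extends to $M$ by the maximum principle.
\end{proof}

\begin{proposition}\label{lower}
If $\Hb_{g(0)}\leq\Lambda$, $t\geq\tau>0$ and $u(t)\leq A$, then $u(t)\geq c(\Lambda,\tau,A)>0$.
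\end{proposition}

\begin{proof}
By \eqref{Hlow}, the harmonic function $u=u(t)$ satisfies $-\partial u/\partial\eta_h+Cu\geq0$ on $\dM$. The weak Harnack inequality \cite[Proposition A-4]{A} gives $\int_Mu\leq C\inf_Mu$. Its constant is uniform in $h$, because Moser's iteration involves the metric only through its ellipticity constants. Finally, by the area normalization,
$$
c\leq\|u\|_2^2\leq C\|u\|_{L^2(M)}\|u\|_{H^1(M)}\leq C\Big(\int_Mu\Big)^{1/2}.\qedhere
$$
\end{proof}

\section{Bubbles on bounded time intervals}\label{sec:bubbles}

We begin with two standard facts from concentration-compactness theory (compare \cite{gerard}). In both, $u_\nu\geq0$ is bounded in $H^1(M)$.

\begin{lemma}\label{add}
If $u_\nu$ has $m$ bubbles, of areas $a_1,\dots,a_m$, then for every $A>0$
$$\liminf_{\nu\to\infty}\|(u_\nu-A)_+\|_{p+1}^{p+1}\geq a_1+\dots+a_m.$$
\end{lemma}

\begin{proof}
We may assume that the frames satisfy $\e_{1,\nu}\leq\dots\leq\e_{m,\nu}$. For fixed $R$, the sets
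$$D_{R\e_{k,\nu}}(x_{k,\nu})\setminus\bigcup_{l<k}D_{R\e_{l,\nu}}(x_{l,\nu}),\qquad k=1,\dots,m,$$
are disjoint. Rescale in the $k$-th frame. By orthogonality, the measure of the removed part tends to zero. The rescaled traces of $(u_\nu-A)_+$ converge locally in measure to the trace of the $k$-th limit. Apply Fatou's lemma and let $R\to\infty$.
\end{proof}

\begin{lemma}\label{cocompact}
If $b(u_\nu)=0$, then the functions $u_\nu^{p+1}$ are uniformly integrable on $\dM$. In particular $u_\nu$ is precompact in $L^{p+1}(\dM)$.
\end{lemma}

\begin{proof}
For $u=u_\nu$ and $j\geq1$, put
$$f_j=\min\{(u-2^{j-1})_+,2^{j-1}\},\qquad\theta_j=2^{j(p+1)}\,|\{u>2^j\}\cap\dM|.$$
The trace inequality gives $\sum_j\theta_j^{2/(p+1)}\leq C\sum_j\|f_j\|^2_{H^1(M)}\leq C$. If uniform integrability fails, then along a subsequence $\sum_{j\geq J_\nu}\theta_j\geq c$ with $J_\nu\to\infty$. Since $2/(p+1)<1$, there is $j=j_\nu\geq J_\nu$ with $\theta_j\geq c'$.

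Set $\e=2^{-2j/(n-2)}$, so that $\e^{-2}f_j^2\leq Cu^{2n/(n-2)}$. Cover $\dM$ by discs $D_\e(x_i)$ such that the balls of radius $2\e$ in $M$ with the same centers have bounded overlap. Let $\theta_{j,i}=\e^{1-n}|\{u>2^j\}\cap D_\e(x_i)|$. Then $\sum_i\theta_{j,i}\geq c'$, while the local trace inequality gives
$$
\sum_i\theta_{j,i}^{2/(p+1)}\leq C\int_M\big(|df_j|^2+\e^{-2}f_j^2\big)\leq C.
$$
So $\theta_{j,i}\geq c''$ for some $i=i_\nu$. In the frame $(x_i,\e)$, the rescaled functions exceed $1$ on a subset of the unit disc whose measure is bounded below. A subsequence therefore has a bubble, which is a contradiction.
\end{proof}

We now follow a bubble backwards in time. The mechanism is the classical proof of extinction for fast diffusion by means of the Sobolev inequality \cite{bc}.

\begin{proposition}\label{back}
Let $h_\nu\to g_0$ in $C^1$, let $g_\nu(t)=u_\nu(t)^{\cf}h_\nu$ be solutions with $\Hb_{g_\nu(0)}\leq\Lambda$, and let $t_\nu\to T<\infty$. If $u_\nu(t_\nu)$ has a bubble in some frame, then a subsequence of $u_\nu(0)$ has a bubble in the same frame, of area at least $\alpha(\Lambda,T)$.
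\end{proposition}

\begin{proof}
Let $\omega_\nu(t)$, $t\in I=[0,T+1]$, be the rescalings of $u_\nu(t)$ in the frame. The rescaled metrics $h_\nu$ converge locally uniformly to the Euclidean metric, and their mean curvatures tend to zero. So every weak limit of the $\omega_\nu(t)$ is harmonic and lies in a fixed bounded subset of
$$\dot H^1=\{\omega\in L^{\frac{2n}{n-2}}(\Rn):d\omega\in L^2(\Rn)\}.$$
In particular it is determined by its trace. By \eqref{dist}, the traces of the $\omega_\nu$ are equicontinuous in $t$ with values in $L^{p+1}_{loc}$. By the Arzel\`a--Ascoli theorem, a subsequence of them converges in $C(I;L^q_{loc})$ for all $q<p+1$. Hence there is a bounded, weakly continuous map $\omega:I\to\dot H^1$ such that $\omega_\nu(s_\nu)\rightharpoonup\omega(s)$ whenever $s_\nu\to s$. We may also assume that the monotone functions $\Hb_{g_\nu(t)}$ converge pointwise to some $\ell(t)\leq\Lambda$.

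By \eqref{evol}, the $L^2$ norms of $\partial_t\omega_\nu^{(p+1)/2}$ in space and time are bounded. Thus $Z=\omega^{(p+1)/2}$ belongs to $H^1(I;L^2(\partial\Rn))$, and $a(t)=\int_{\partial\Rn}\omega(t)^{p+1}$ is absolutely continuous. We have
$$(H-\Hb)u^p=-\tfrac2{n-1}u^{\frac{p-1}2}\partial_tu^{\frac{p+1}2},$$
and $\omega_\nu^{(p-1)/2}$ converges strongly in $L^2_{loc}(I\times\partial\Rn)$. So we can pass to the limit in \eqref{weak}:
$$
\frac2{n-1}\int_I\!\int_{\partial\Rn}\omega^{\frac{p-1}2}\,\partial_tZ\,\phi
=\int_I\ell\int_{\partial\Rn}\omega^p\phi-(p+1)\int_I\!\int_{\Rn}\langle d\omega,d\phi\rangle
$$
for all $\phi\in C_c^\infty(I\times\Rn)$. Since $\frac{p-1}{2(p+1)}+\frac12+\frac1{p+1}=1$, this identity extends by density to $\phi\in L^2(I;\dot H^1)$. Take $\phi=\chi(t)\omega$ with $\chi$ arbitrary. The sharp trace inequality \cite{es88} then gives, for almost every $t$,
$$
\frac{a'}{n-1}=\ell a-(p+1)\int_{\Rn}|d\omega|^2\leq\Lambda a-Sa^{\frac{n-2}{n-1}}.
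$$
As $a(T)>0$, Gronwall's inequality shows that $a>0$ on $[0,T]$. There $y=a^{1/(n-1)}$ satisfies $y'\leq\Lambda y-S$, whence
$$0<e^{-\Lambda T}y(T)\leq y(0)-\frac S\Lambda(1-e^{-\Lambda T}).\qedhere$$
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

Fix a level $\lambda>0$. Let $\bar u_{(x,\e)}>0$ be the test functions of \cite[Section 3.2]{A}, with $\lambda$ in place of the constant called $\Hb_\infty$ there. Along any frame they tend to zero in measure and carry one bubble, of area $(S/\lambda)^{n-1}$, which accounts for all of their area in the limit.

The following proposition is where we use the positive mass theorem and the assumption that $M$ is not the ball. Neither is needed for part (i).

\begin{proposition}[\cite{A,Aps}]\label{Aprop}
Let $g_\nu=u_\nu^{\cf}g_0$ be scalar-flat metrics of unit area with
$$
\kappa_\nu:=\|(H_{g_\nu}-\lambda)u_\nu^p\|_{\frac{p+1}p}=\Big(\int_{\dM}|H_{g_\nu}-\lambda|^{\frac{2(n-1)}n}\ds_{g_\nu}\Big)^{\frac n{2(n-1)}}\to0.
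$$
After passing to a subsequence, the following statements hold.

(i) There are $j\geq0$ pairwise orthogonal frames $(x_{k,\nu},\e_{k,\nu})$ and a smooth function $u_\infty$ such that
$$
u_\nu-u_\infty-\sum_{k=1}^j\bar u_{(x_{k,\nu},\e_{k,\nu})}\to0\ \text{ in }H^1(M),\qquad
\|u_\infty\|_{p+1}^{p+1}+j\Big(\frac S\lambda\Big)^{n-1}=1.
$$
Either $u_\infty\equiv0$, or $u_\infty^{\cf}g_0$ is a scalar-flat metric with mean curvature $\lambda$.

(ii) There are $C>0$ and $\gamma\in(0,1)$ such that $\Hb_{g_\nu}-\lambda\leq C\kappa_\nu^{1+\gamma}$.

(iii) If $\kappa_\nu=0$ for all $\nu$, then $j=0$.
\end{proposition}

\begin{proof}
Part (i) is \cite[Propositions 4.1 and 4.2]{A} with the computation following them, and (ii) is \cite[Proposition 5.1]{A}. These are stated for a sequence $u(t_\nu)$ taken from one solution of the flow. However, the flow serves only to produce the sequence. It enters \cite[Section 4]{A} and the proof of \cite[Proposition 5.1]{A} only through the first two displays of that section, namely unit area and $\kappa_\nu\to0$. These are our hypotheses.

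Part (iii) follows from the same estimates. Put $E(f)=2\E_{g_0}(f,f)/\|f\|_{p+1}^2$, and let $v_\nu$ be the approximation of $u_\nu$ constructed in \cite[Section 4]{A}. Denote the $j$ test functions occurring in it by $\bar u_k$ and their scales by $\e_k$. Near the end of the proof of \cite[Proposition 5.1]{A} it is shown that
$$
\Hb_{g_\nu}\leq\lambda+\big(\tfrac12E(v_\nu)-\lambda\big)\|v_\nu\|_{p+1}^2+C\kappa_\nu^2.
$$
If $\kappa_\nu=0$, this gives $E(v_\nu)\geq2\lambda$. Suppose that $j\geq1$ and that $\nu$ is large. If $u_\infty>0$, then \cite[Propositions 4.20, 4.21 and 3.7]{A} give
$$
E(v_\nu)\leq2\lambda+C\sum_k\e_k^{\frac{n-2}2(1+\gamma)}-c\sum_k\e_k^{\frac{n-2}2}<2\lambda.
$$
If $u_\infty\equiv0$, then $E(v_\nu)^{n-1}\leq\sum_kE(\bar u_k)^{n-1}$ by \cite[Proposition 4.8]{A}. The bound $E(\bar u_k)\leq2S$ of \cite[Proposition 3.7]{A} is strict: it is obtained by inserting a strict inequality, the last display of its proof, into \cite[Corollary 3.10]{A}. So $E(v_\nu)^{n-1}<j(2S)^{n-1}=(2\lambda)^{n-1}$. In both cases we have a contradiction.
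\end{proof}

Next we let the conformal class vary. A sequence of unit-area scalar-flat metrics $g_\nu=u_\nu^{\cf}h_\nu$ will be called \emph{almost stationary at level} $\lambda$ if
$$
\rho_\nu:=V(g_\nu)+|\Hb_{g_\nu}-\lambda|+\|h_\nu-g_0\|_{C^1}\to0.
$$

\begin{lemma}\label{transfer}
Let $g_\nu$ be almost stationary at level $\lambda$. Along a subsequence, the conclusion of Proposition \ref{Aprop}(i) holds for $u_\nu$, and for some $C>0$ and $\gamma\in(0,1)$
$$\Hb_{g_\nu}-\lambda\leq C\rho_\nu^{1+\gamma}+C\|h_\nu-g_0\|_{C^1}.$$
\end{lemma}

\begin{proof}
The functional $J(f)=\frac12\E_{g_0}(f,f)-\frac\lambda{p+1}\|f\|_{p+1}^{p+1}$ is of class $C^2$ on $H^1(M)$, and $J''$ is bounded on bounded sets. By \eqref{weak} and H\"older's inequality, $\|J'(u_\nu)\|\leq C\rho_\nu$. Define $w_\nu$ by
$$
\E_{g_0}(w_\nu,\phi)=\lambda\int_{\dM}u_\nu^p\phi\ds_{g_0}\qquad\text{for all }\phi\in H^1(M).
$$
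It is smooth, positive and $g_0$-harmonic, and $\|w_\nu-u_\nu\|_{H^1(M)}\leq C\rho_\nu$. In particular $\|w_\nu\|_{p+1}=1+O(\rho_\nu)$.

Put $\tilde u_\nu=w_\nu/\|w_\nu\|_{p+1}$ and $\tilde g_\nu=\tilde u_\nu^{\cf}g_0$. Then $H_{\tilde g_\nu}\tilde u_\nu^p=\lambda u_\nu^p/\|w_\nu\|_{p+1}$, so Proposition \ref{Aprop} applies to $\tilde g_\nu$ with $\kappa_\nu\leq C\rho_\nu$. Since $\|\tilde u_\nu-u_\nu\|_{H^1(M)}\leq C\rho_\nu$, the first assertion follows. By Taylor's formula, $|J(\tilde u_\nu)-J(u_\nu)|\leq C\rho_\nu^2$. Both metrics have unit area, so
$$|\Hb_{g_\nu}-\Hb_{\tilde g_\nu}|\leq C\rho_\nu^2+C\|h_\nu-g_0\|_{C^1}.$$
Now apply Proposition \ref{Aprop}(ii).
\end{proof}

At a fixed level, the bubbles can be counted by a continuous function.

\begin{proposition}\label{count}
There is $A=A(\lambda)$ such that the function
$$\N(u)=(\lambda/S)^{n-1}\|(u-A)_+\|_{p+1}^{p+1}$$
has the following property. If $g_\nu$ is almost stationary at level $\lambda$, then along a subsequence $\N(u_\nu)$ converges to an integer $j$, and $u_\nu$ has $j$ bubbles of area $(S/\lambda)^{n-1}$.
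\end{proposition}

\begin{proof}
We first bound the possible limits $u_\infty\not\equiv0$ in Proposition \ref{Aprop}(i). After scaling to unit area, such a limit defines a scalar-flat metric in $[g_0]$ with constant mean curvature
$$\lambda_j=(\lambda^{n-1}-jS^{n-1})^{1/(n-1)}>0.$$
Only finitely many $j$ occur. By parts (i) and (iii) of Proposition \ref{Aprop} at the level $\lambda_j$, the conformal factors of these metrics form a precompact subset of $H^1(M)$, hence of $L^{p+1}(\dM)$. They are stationary solutions of \eqref{flow}, so Proposition \ref{upper} bounds them uniformly. Thus there is $A$ such that $u_\infty\leq A$ for every possible limit.

Now apply Lemma \ref{transfer}, and let $U_\nu$ be the sum of the $j$ test functions. Then
$$|(u_\infty+U_\nu-A)_+-U_\nu|\leq\min\{A,U_\nu\}\to0\quad\text{in }L^{p+1}(\dM).$$
By orthogonality $\|U_\nu\|_{p+1}^{p+1}\to j(S/\lambda)^{n-1}$, so $\N(u_\nu)\to j$. In each of the $j$ frames, the other terms of the decomposition tend weakly to zero.
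\end{proof}

\begin{proposition}\label{loj}
There are $\mu_0,\gamma\in(0,1)$, depending on $\lambda$, with the following property. For every $\mu\in(0,\mu_0)$ there is $\delta(\mu)>0$ such that
$$\Hb_g-\lambda\leq V(g)^{1+\gamma}$$
for all unit-area scalar-flat metrics $g=u^{\cf}h$ with $\|h-g_0\|_{C^1}\leq\delta(\mu)$ and $\mu\leq\Hb_g-\lambda\leq\mu_0$.
\end{proposition}

\begin{proof}
Otherwise the assertion fails for $\mu_0=\gamma=1/\nu$, some $\mu=\mu_\nu$, and $\delta=\mu_\nu^2$. We obtain metrics $g_\nu$ for which $e_\nu=\Hb_{g_\nu}-\lambda$ satisfies
$$0<e_\nu\leq1/\nu,\qquad V(g_\nu)^{1+1/\nu}<e_\nu,\qquad\|h_\nu-g_0\|_{C^1}\leq e_\nu^2.$$
This sequence is almost stationary, with $\rho_\nu\leq3e_\nu^{\nu/(\nu+1)}$. By Lemma \ref{transfer} there is $\gamma'>0$ such that $e_\nu\leq Ce_\nu^{(1+\gamma')\nu/(\nu+1)}+Ce_\nu^2$ along a subsequence. This is impossible for large $\nu$.
\end{proof}

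\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to prove that $b(u_\nu(t_\nu))\leq b(u_\nu(0))$ for arbitrary $t_\nu\geq0$. Indeed, this applied from time $T$ on, together with Proposition \ref{back}, gives
$$b(u_\nu(t_\nu))\leq b(u_\nu(T))\leq b_{\alpha(\Lambda,T)}(u_\nu(0))\qquad\text{if }t_\nu\geq T.$$

We may assume that $m=b(u_\nu(0))$ is finite. Write $\Hb_\nu(t)=\Hb_{g_\nu(t)}$. Call a sequence $(\nu_i,t_i)$, with $\nu_i$ strictly increasing, \emph{bad} if $u_{\nu_i}(t_i)$ has $m+1$ bubbles and $\Hb_{\nu_i}(t_i)$ converges. The limit is its \emph{level}. Suppose that bad sequences exist, and let $\lambda\in(0,\Lambda]$ be the supremum of their levels. Take $\N$, $\mu_0$, $\gamma$ and $\delta(\cdot)$ from Propositions \ref{count} and \ref{loj} for this $\lambda$.

For $\mu>0$ put
$$s_\nu(\mu)=\inf\{t\geq0:\Hb_\nu(t)\leq\lambda+\mu\}\in[0,\infty].$$
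If this time is finite, then either it is zero or the energy at that time equals $\lambda+\mu$. By the definitions of $m$ and $\lambda$,
\begin{equation}\label{notbad}
\text{for fixed }\mu>0,\text{ no sequence of the form }(\nu_i,s_{\nu_i}(\mu))\text{ is bad.}
\end{equation}

\medskip\noindent
\emph{Claim 1. For every small $\mu>0$ there are arbitrarily large $\nu$ and times $\tau\geq s_\nu(\mu)+1$ such that $\Hb_\nu(\tau)\geq\lambda-\mu$ and $\N(u_\nu(\tau))>m+\frac12$.}

\smallskip
Fix $T_1$ so large that, for all small $\mu$,
$$(m+1)(\lambda/S)^{n-1}\alpha(\lambda+\mu,T_1)>m+\tfrac12.$$
Choose a bad sequence $(\nu_i,t_i)$ of level greater than $\lambda-\mu$. Then $s_i=s_{\nu_i}(\mu)\leq t_i$ for large $i$. If $t_i-s_i$ had a bounded subsequence, Proposition \ref{back}, applied in each of the $m+1$ frames, would contradict \eqref{notbad}. Hence $t_i-s_i\to\infty$.

In particular $\Hb_{\nu_i}(t_i-T_1)\leq\lambda+\mu$ for large $i$. By Proposition \ref{back} again, a subsequence of $u_{\nu_i}(t_i-T_1)$ has $m+1$ bubbles of area at least $\alpha(\lambda+\mu,T_1)$. By Lemma \ref{add}, the claim holds with $\nu=\nu_i$ and $\tau=t_i-T_1$ for large $i$ in this subsequence.

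\medskip
Now let $\mu_i\to0$. Choose $\nu_i$ and $\tau_i$ as in Claim 1 for $\mu=\mu_i$, with $\nu_i$ strictly increasing and
\begin{equation}\label{close}
\|h_{\nu_i}-g_0\|_{C^1}\leq\delta(\mu_i).
\end{equation}
Put $\sigma_i=s_{\nu_i}(\mu_i)$ and $I_i=[\sigma_i,\tau_i]$.

\medskip\noindent
\emph{Claim 2. A subsequence of $u_{\nu_i}(\sigma_i)$ has $m+1$ bubbles of area $(S/\lambda)^{n-1}$.}

\smallskip
The interval $I_i$ has length at least $1$, and $|\Hb_{\nu_i}-\lambda|\leq\mu_i$ on it. Let $t_i\in I_i$ be arbitrary. By \eqref{evol} there is $t_i'\in I_i$ with $|t_i'-t_i|\leq1$ and $V(g_{\nu_i}(t'_i))^2\leq2\mu_i$. So $g_{\nu_i}(t_i')$ is almost stationary at level $\lambda$, and by \eqref{dist}
\begin{equation}\label{near}
\|u_{\nu_i}(t_i)-u_{\nu_i}(t_i')\|_{p+1}\to0.
\end{equation}
The function $\N$ is uniformly continuous on bounded subsets of $L^{p+1}(\dM)$. By Proposition \ref{count}, every limit point of $\N(u_{\nu_i}(t_i))$ is therefore an integer.

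Since the $t_i$ were arbitrary, for large $i$ the continuous function $t\mapsto\N(u_{\nu_i}(t))$ omits the value $m+\frac12$ on $I_i$. It exceeds this value at $\tau_i$, hence also at $\sigma_i$. Now take $t_i=\sigma_i$. By Proposition \ref{count}, a subsequence of $u_{\nu_i}(t_i')$ has $j\geq m+1$ bubbles of area $(S/\lambda)^{n-1}$. The claim follows from \eqref{near}.

\medskip
Finally, fix $\mu\in(0,\mu_0)$. For large $i$ we have $s_i=s_{\nu_i}(\mu)\leq\sigma_i$, and $\mu_i\leq\Hb_{\nu_i}-\lambda\leq\mu$ on $[s_i,\sigma_i)$. By \eqref{close}, Proposition \ref{loj} applies on this interval, so there
$$
-\frac d{dt}(\Hb_{\nu_i}-\lambda)^{\frac\gamma{1+\gamma}}
=\frac{(n-2)\gamma}{1+\gamma}\,V^2\,(\Hb_{\nu_i}-\lambda)^{-\frac1{1+\gamma}}\geq\frac{(n-2)\gamma}{1+\gamma}\,V.
$$
Integrating and using \eqref{dist}, we find
$$\|u_{\nu_i}(s_i)-u_{\nu_i}(\sigma_i)\|_{p+1}^{p+1}\leq C\mu^{\frac{2\gamma}{1+\gamma}},$$
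with $C$ independent of $\mu$ and $i$. Choose $\mu$ so that the right-hand side is less than $(S/\lambda)^{n-1}$. By lower semicontinuity of the norm, every weak limit of $u_{\nu_i}(s_i)$ in one of the $m+1$ frames of Claim 2 has nonzero trace. So a subsequence of $(\nu_i,s_i)$ is bad, contradicting \eqref{notbad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
Choose $\tau\in(0,t_0/2)$ with $a<\alpha(\Lambda,t_0-2\tau)$. We claim that $u(t)\leq C$ for all $t\geq t_0-\tau$, if $\delta$ is small and $C$ is large. Otherwise there are $h_\nu\to g_0$, solutions satisfying \eqref{hyp}, and times $t_\nu\geq t_0-\tau$ with $\sup u_\nu(t_\nu)\to\infty$. By \eqref{hyp}, every bubble of a subsequence of $u_\nu(0)$ has area at most $a$. Theorem \ref{main} with $T=t_0-2\tau$ gives $b(u_\nu(t_\nu-\tau))=0$. By Lemma \ref{cocompact} and Proposition \ref{upper}, the functions $u_\nu(t_\nu)$ are then uniformly bounded. This contradiction proves the claim.

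Proposition \ref{lower} gives the lower bound for $t\geq t_0-\tau$, and (a) follows. Part (b) follows from \eqref{Hlow} and Proposition \ref{higher}, applied on $[t-\tau,t]$.

For fixed $h$, parts (a) and (b) confine all the functions $u(t)$, $t\geq t_0$, to one $C^\infty$-compact set of positive functions. Proposition \ref{length} bounds $\int_{t_0}^\infty V$, and $\int_0^{t_0}V\leq(\Lambda t_0)^{1/2}$ by \eqref{evol}. This is (c). By \eqref{dist} and (b), $u(t)$ converges smoothly, and its limit has $V=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We prove (i) for every background metric $h$ in a $C^1$-neighborhood of $g_0$ depending on $A$. Let $q(t)=\sup u(t)/\inf u(t)$. Both extrema are attained on $\dM$. At a maximum point of $u$ we have $H\geq0$. At a minimum point we have $H\leq C(\inf u)^{1-p}\leq Cq^{p-1}$, by the area normalization. Thus $q'\leq Cq^p$ almost everywhere, and $q\leq2A$ on an interval $[0,2t_1]$ with $t_1=t_1(A)>0$.

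On this interval $u$ is bounded above and below. So \eqref{mass} gives $\int_0^{t_1}\Hb\,dt\leq C(A)$, and hence $\Hb_{g(t_1)}\leq\Lambda(A)$. Theorem \ref{first} now applies from time $t_1$ on, with $t_0=t_1$, $a=\frac12\alpha(\Lambda,t_1)$ and $r=r(A)$ small. This proves (i).

For (ii) it suffices to work near one $g\in\mathcal K$. Write $g=f^{\cf}g_0$ with $R_{g_0}=0$ and $H_{g_0}>0$. For $g'\in\mathcal K$, let $\phi$ be the $g'$-harmonic function equal to $1/f$ on $\dM$, and put $h=\phi^{\cf}g'$. Then $h$ is scalar-flat, and $h\to g_0$ smoothly as $g'\to g$. Moreover $g'=u^{\cf}h$ with $u=f$ on $\dM$. The assertion follows from the version of (i) just proved and Proposition \ref{higher}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\begin{proposition}\label{sharp1}
On every $(M,g_0)$ as above, Theorem \ref{first}(a) becomes false if $S$ is replaced in the definition of $\alpha$ by a larger number.
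\end{proposition}

\begin{proof}
Fix any $m\geq1$ and distinct points $x_1,\dots,x_m\in\dM$. Let $u_\e(0)$ be the $g_0$-harmonic function of unit area whose trace is a multiple of $\sum_k\bar u_{(x_k,\e)}$. As $\e\to0$, the energy is at most $m^{1/(n-1)}S+o(1)$, the area measures tend to $\frac1m\sum_k\delta_{x_k}$, and $\|u_\e(0)\|_p\to0$. So \eqref{hyp} holds for a fixed small $r$ and all small $\e$, whenever $\Lambda>m^{1/(n-1)}S$ and $a>1/m$. With a larger $S$ and a large $t_0$, some such pair $(\Lambda,a)$ would be allowed. But \eqref{mass} gives
$$\|u_\e(t)\|_p^p\leq e^{n\Lambda t/2}\|u_\e(0)\|_p^p\to0.$$
Since the area is $1$, it follows that $\sup u_\e(t)\to\infty$ for every fixed $t$.
\end{proof}

\begin{proposition}\label{sharp2}
On the Euclidean ball there are solutions $u_\nu$ with bounded energy, and times $t_\nu$, such that $b(u_\nu(0))=1$ and $b(u_\nu(t_\nu))\geq2$.
\end{proposition}

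\begin{proof}
Identify the ball minus a boundary point conformally with $\Rn$, and write the metrics as $\omega^{\cf}g_{eucl}$. The energy of a unit-area metric is then $(p+1)\int_{\Rn}|d\omega|^2$. Put $U_\e(y)=\e^{(n-2)/2}|y+\e e_n|^{2-n}$. Let $\e_\nu\to0$, and let $K_\nu$ be the Kelvin transform in the sphere $|y|=\e_\nu$. It exchanges $U_1$ and $U_{\e_\nu^2}$.

Let $\omega_\nu(0)$ be the multiple of $U_1+U_{\e_\nu^2}$ with unit area. Then $b(u_\nu(0))=1$, and the initial energies tend to $\lambda=2^{1/(n-1)}S$. By uniqueness, $K_\nu\omega_\nu(t)=\omega_\nu(t)$ for all $t$. Each solution converges \cite{br02} to a round ball \cite{es90}, so its energy tends to $S$. Hence, for $0<\mu<\lambda-S$ and large $\nu$, there is a time $t_\nu(\mu)$ at which the energy is $\lambda-\mu$.

Suppose that $b(u_\nu(t_\nu))\leq1$ for every sequence of times. We claim that $\omega_\nu:=\omega_\nu(t_\nu(\mu))$ tends weakly to zero. If a subsequence had a weak limit $\omega\neq0$, then by symmetry it would have a bubble in the frame $(0,\e_\nu^2)$, and so none in an orthogonal frame. The sequence $|\omega_\nu-\omega-K_\nu\omega|$ would have no bubbles and weak limit zero. By Lemma \ref{cocompact} it would tend to zero in $L^{p+1}$, so $\omega$ would have area $\frac12$. Since $\omega$ and $K_\nu\omega$ are asymptotically orthogonal in $\dot H^1$, this would give
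$$
\lambda-\mu\geq2(p+1)\int_{\Rn}|d\omega|^2\geq2S\cdot2^{-\frac{n-2}{n-1}}=\lambda,
$$
which is absurd. The claim follows.

By a diagonal argument there are $\mu_\nu\to0$ such that $u_\nu(t_\nu)\rightharpoonup0$ for $t_\nu=t_\nu(\mu_\nu)$. The energy lost on $[0,t_\nu]$ tends to zero, and $u_\nu(0)$ has a nonzero weak limit. So $t_\nu\to\infty$ by \eqref{dist}. By \eqref{evol} and \eqref{dist} there are times $t_\nu'\in[t_\nu-1,t_\nu]$ at which the sequence is almost stationary at level $\lambda$ and still has weak limit zero. Proposition \ref{Aprop}(i) then gives $j=(\lambda/S)^{n-1}=2$ bubbles, a contradiction.
\end{proof}

\appendix

\section{Estimates for higher derivatives}

We need derivative bounds which do not involve the derivatives of the initial metric. The curvature integrals in the proof are those of \cite{ss,br05,A}.

\begin{proposition}\label{higher}
Let $h$ vary in a set of background metrics which is bounded in $C^\infty$. Suppose that a solution satisfies $\Hb\leq\Lambda$, $H\geq-\Lambda$ and $\Lambda^{-1}\leq u\leq\Lambda$ on $[0,\tau]$. Then $\|u(\tau)\|_{C^k(M)}\leq C(k,\Lambda,\tau)$ for every $k$.
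\end{proposition}

\begin{proof}
Put $F=H+\Lambda+1\geq1$ and
$$Y_q=\int_{\dM}F^q\ds_g,\qquad Z_q=\Big(\int_{\dM}F^{\frac{q(n-1)}{n-2}}\ds_g\Big)^{\frac{n-2}{n-1}}.$$
For $q\geq1$, equations \eqref{evol} and \eqref{evolH} give
\begin{equation}\label{Yq}
Y_q'+(n-1-q)Y_{q+1}+\frac{4(n-1)(q-1)}q\int_M|dF^{q/2}|_g^2\,dv_g\leq CY_q.
\end{equation}
The function $Y_1$ is bounded. Suppose that $q\leq n-2$ and that $Y_q$ is bounded on $[s,\tau]$. Then \eqref{Yq} bounds $\int_s^\tau Y_{q+1}$. Since $Y_{q+1}'\leq CY_{q+1}$, the function $Y_{q+1}$ is bounded on $[s',\tau]$ for each $s'>s$. By induction, $Y_{n-1}$ is bounded on $[\tau/4,\tau]$.

As $g$ is uniformly equivalent to $g_0$, we have $Z_q\leq C\int_M|dF^{q/2}|_g^2\,dv_g+CY_q$. H\"older's inequality gives
$$Y_n\leq Y_{n-1}^{\frac1{n-1}}Z_{n-1},\qquad Y_{n+1}\leq Y_n^{\frac2n}Z_n^{\frac{n-1}n}.$$
The first inequality and \eqref{Yq} with $q=n-1$ bound $\int_{\tau/4}^\tau Y_n$. The second, with Young's inequality and \eqref{Yq} for $q=n$, gives $Y_n'\leq C(1+Y_n)Y_n$. So $Y_n$ is bounded on $[\tau/2,\tau]$.

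The linear map $B:u|_{\dM}\mapsto H_gu^p$ is an elliptic pseudodifferential operator of order one on $\dM$. Hence on $[\tau/2,\tau]$ the function $u$ is bounded in $W^{1,n}(\dM)$, and $\partial_tu$ is bounded in $L^n(\dM)$. Write the flow as
$$\partial_tu=-\zeta Bu+\tfrac{n-2}2\Hb u,\qquad\zeta=\tfrac{n-2}2u^{1-p}.$$
For even $k\geq2$ let $P=(1-\Delta_{\dM})^{k/2}$, $f=Pu$ and $y=\int\zeta^{-1}f^2$, where everything is taken on $(\dM,h)$. Then
$$
\frac{y'}2=-\int fBf-\int f[P,B]u-\int\zeta^{-1}f[P,\zeta]Bu+\frac{n-2}2\Hb y+\frac12\int f^2\partial_t\zeta^{-1}.
$$
Let $r=\frac{2n}{n-1}$, so that $\frac2r+\frac1n=1$, and let $r'$ be the conjugate exponent. The operator $[P,B]$ has order $k$. Leibniz's rule and the Gagliardo--Nirenberg inequalities give
$$
\|[P,\zeta]Bu\|_{r'}\leq C\|d\zeta\|_n\|Bu\|_{W^{k-1,r}}+C\|\zeta\|_{W^{k,r}}\|Bu\|_n\leq C\|u\|_{W^{k,r}}.
$$
Therefore $y'\leq-c\|u\|_{H^{k+1/2}}^2+C\|u\|_{W^{k,r}}^2$. On $\dM$ we have $H^{k+s}\subset W^{k,r}$ with $s=\frac{n-1}{2n}<\frac12$. Interpolating with the bound on $\|u\|_2$, we obtain $y'\leq-cy^{1+\frac1{2k}}+C$. This bounds $y(\tau)$ independently of $y(\tau/2)$. Since $k$ is arbitrary and $u$ is harmonic, the result follows.
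\end{proof}

\section{The length of a solution in a compact set}

We use Simon's extension \cite{simon} of the \L ojasiewicz inequality, in the following special case of the abstract version in \cite{fm}. Let $J$ be a $C^2$ functional near a critical point $z\in H^{k+1}(\dM)$. Assume that its $L^2$ gradient $\nabla J$ is a real analytic map into $H^k(\dM)$, whose derivative at $z$ is Fredholm of index zero. Then $|J(u)-J(z)|^\theta\leq C\|\nabla J(u)\|_{H^k}$ near $z$, for some $\theta\in(0,1)$.

\begin{proposition}\label{length}
Fix $h$, and let $\mathcal K\subset C^\infty(\dM)$ be a compact set of positive functions of unit area. There is $L$ such that $\int_IV(g(t))\,dt\leq L$ for every solution whose trace stays in $\mathcal K$ during the time interval $I$.
\end{proposition}

\begin{proof}
Regard $\Hb$ and $V$ as functions on $\mathcal K$. We claim that every $z\in\mathcal K$ has a neighborhood in $\mathcal K$ on which $|\Hb-\Hb(z)|^\theta\leq CV$ for some $\theta\in(0,1)$. This is clear if $V(z)>0$.

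If $V(z)=0$, put $\lambda=\Hb(z)$ and $J(u)=\frac12\int uBu-\frac\lambda{p+1}\int u^{p+1}$. Then $\nabla J(u)=Bu-\lambda u^p$, and the inequality above applies for large $k$. On $\mathcal K$ we have
$$J(u)-J(z)=\tfrac12(\Hb-\lambda),\qquad\|\nabla J(u)\|_2\leq C(V+|\Hb-\lambda|).$$
By interpolation, $\|\nabla J(u)\|_{H^k}\leq C_\beta\|\nabla J(u)\|_2^\beta$ on $\mathcal K$ for every $\beta\in(0,1)$. So $|\Hb-\lambda|^\theta\leq C(V+|\Hb-\lambda|)$ near $z$, for some $\theta\in(0,1)$. The last term can be absorbed, and the claim follows.

By compactness there are $\theta\in(0,1)$ and finitely many numbers $\lambda_i$ such that $V^{-1}\leq C\sum_i|\Hb-\lambda_i|^{-\theta}$ on $\mathcal K\cap\{V>0\}$. By \eqref{evol},
$$
\int_IV\,dt\leq C\sum_i\int_0^{\max_{\mathcal K}\Hb}|s-\lambda_i|^{-\theta}\,ds<\infty.\qedhere
$$
\end{proof}

\end{document}
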